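\documentclass[a4paper,12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim*}{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pten}{\widehat{\otimes}_\pi}
\newcommand{\iten}{\widehat{\otimes}_\varepsilon}
\newcommand{\Ls}{\mathcal{L}_s}
\DeclareMathOperator{\NA}{NA}
\DeclareMathOperator{\INA}{INA}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\id}{Id}
\renewcommand{\leq}{\leqslant}
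\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The symmetric Lindenstrauss theorem]{The symmetric Lindenstrauss theorem holds for real scalars and fails for complex scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine whether Lindenstrauss' theorem on norm attainment in the bidual holds for symmetric multilinear mappings. For all real Banach spaces $X$ and $Y$, the symmetric $N$-linear mappings from $X$ to $Y$ whose Arens extensions attain their norm at a common point form a residual set. For complex scalars this remains true if $X$ has the metric approximation property, or if $N=2$ and $X$ is Asplund, but it is false in general. We construct a complex Banach space with a Schauder basis on which, for every $N\geq 2$, there is a nonempty open set of symmetric $N$-linear forms having no norm-attaining Arens extension, although the norm-attaining $N$-linear forms are dense among all $N$-linear forms. The projective tensor square of this space contains a tensor with no optimal integral representation, even over the bidual balls.
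\end{abstract}

\maketitle

\section{Introduction}

The Bishop-Phelps theorem extends neither to operators \cite{Lind} nor to bilinear forms \cite{AAP}. Lindenstrauss \cite{Lind} found a substitute that needs no hypothesis on the spaces: the operators whose second adjoints attain their norm are always dense. Zizler \cite{Zizler} obtained the same for first adjoints. After work on bilinear forms in \cite{Acosta,ArGM}, Acosta, Garc\'ia and Maestre \cite{AcGM} proved that every multilinear mapping can be approximated by mappings whose Arens extensions all attain their norm at the same point. Statements of this kind are known as Lindenstrauss theorems.

These questions are closely tied to optimal representations in projective tensor products \cite{DJRR}. Aliaga, Dantas, Guerrero-Viu, Jung and Rold\'an \cite{ADGJR} studied the tensors that have an optimal representation as an integral of elementary tensors. They showed that norm-attaining bilinear forms are dense if every tensor has such a representation \cite[Proposition 2.8]{ADGJR}, and they constructed weak$^*$ representations under assumptions of separability, reflexivity and approximation \cite[Proposition 3.2]{ADGJR}. See \cite{HKMR,Jung} for subsequent developments. In the same way, optimal integral representations over the \emph{bidual} balls produce Lindenstrauss theorems, and this method has the advantage of respecting symmetry. Carando, Lassalle and Mazzitelli used it, for spaces $X$ whose dual is separable and has the approximation property and for suitable range spaces, to treat homogeneous polynomials \cite{CLM12} and symmetric multilinear mappings \cite[Theorem 3.1]{CLM15}.

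For polynomials the hypotheses turned out to be superfluous. The quadratic case goes back to Aron, Garc\'ia and Maestre \cite{ArGM}, and Falc\'o \cite{Falco} has recently proved the polynomial Lindenstrauss theorem for all degrees and all real or complex Banach spaces. This leaves the case of symmetric multilinear mappings. It does not follow from \cite{AcGM}, since symmetrization need not preserve norm attainment. Nor does it follow from \cite{Falco}, since the norm of a symmetric mapping is in general larger than that of its restriction to the diagonal. To our knowledge, \cite{CLM15} contains the best result available for it.

Here we settle this case. The answer depends on the scalar field. For every $N\geq 2$ we prove the following.
\begin{itemize}
\item If $X$ and $Y$ are arbitrary real Banach spaces, then the symmetric $N$-linear mappings from $X$ to $Y$ whose Arens extensions attain their norm at a common point are dense, and even residual (Theorem \ref{thm:real}).
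\item The same holds for complex scalars and arbitrary $Y$ if $X$ has the metric approximation property, or if $N=2$ and $X$ is Asplund (Theorem \ref{thm:complex}).
\item There is a complex Banach space $X$ with a Schauder basis such that, for every $Y\neq\{0\}$, the symmetric $N$-linear mappings from $X$ to $Y$ having even one norm-attaining Arens extension are not dense (Theorem \ref{thm:counter}).
\end{itemize}
Symmetry is the only obstruction in the last statement: on the same space, the full Bishop-Phelps theorem holds for multilinear mappings that are not required to be symmetric.

The positive results use no integral representations. They rest on a Baire category argument in the tradition of Bourgain \cite{Bourgain}, in which a mapping is perturbed by its composition with the average of the identity and a finite-rank operator. Perturbations built from averaged linear contractions are also the basis of \cite{Falco}. The difficulty specific to our problem is that a single operator must act correctly on $N$ vectors which a symmetric mapping may be unable to tell apart. Over the reals we can always separate such vectors, unless they are close in norm. The reason is that real numbers with sum zero, not all zero, have negative second elementary symmetric function. The counterexample exploits the absence of this positivity over $\C$. It also uses a splitting of a group of characters into two flat families, an idea from the work of Enflo \cite{Enflo} and Davie \cite{Davie} on the approximation problem, and the principle that a bush obstructs norm attainment, which goes back to \cite{Bourgain,Huff}.

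Section \ref{sec:centred} introduces centred mappings and shows that their density implies a Lindenstrauss theorem. Section \ref{sec:positive} establishes this density in the cases listed above. Section \ref{sec:counter} contains the counterexample and its consequences for symmetric operators and for integral representations of tensors.

\subsection{Notation and preliminaries}

Banach spaces are nonzero, $B_X$ is the closed unit ball of $X$, and $N\geq 2$. We write $\Ls(^NX;Y)$ for the space of continuous symmetric $N$-linear mappings $A\colon X^N\to Y$ with the norm
\[
\|A\|=\sup\{\|A(x)\|: x=(x_1,\dots,x_N)\in B_X^N\}.
\]
For an operator $T$ defined on $X$ we put $Tx=(Tx_1,\dots,Tx_N)$. Given $z\in (X^{**})^N$, take for each $i$ a bounded net in $X$ converging weak$^*$ to $z_i$, evaluate $A$ on these nets, and take the $N$ iterated weak$^*$ limits in $Y^{**}$. Each order of the limits defines an $N$-linear mapping $(X^{**})^N\to Y^{**}$ of norm $\|A\|$. These mappings are the \emph{Arens extensions} of $A$. We denote by $\NA_s^{**}(^NX;Y)$ the set of those $A\in\Ls(^NX;Y)$ whose Arens extensions all attain their norm at the same point of $B_{X^{**}}^N$.

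Let $G$ be the compact group of the transformations
\[
(x_1,\dots,x_N)\mapsto(\omega_1x_{\sigma(1)},\dots,\omega_Nx_{\sigma(N)}),
\]
where $\sigma$ is a permutation and the $\omega_i$ are scalars of modulus one. The symmetrization of $x_1\otimes\dots\otimes x_N$ is written $x_1\vee\dots\vee x_N$. It can be identified with a product of $N$ linear polynomials. Hence, by unique factorization, if $x,x'$ are tuples of unit vectors and $\lambda,\lambda'\neq0$, then
\begin{equation}\label{eq:ufd}
\lambda\, x_1\vee\dots\vee x_N=\lambda'\, x'_1\vee\dots\vee x'_N\quad\Longrightarrow\quad x'\in Gx.
\end{equation}

A space $X$ has the \emph{metric approximation property} (MAP) if its identity is a pointwise limit of a net of finite-rank contractions. It is \emph{Asplund} if $X^*$ has the Radon-Nikod\'ym property (RNP). In Theorem \ref{thm:complex}(b) we use two known facts. First, if $X$ is Asplund, then $(X\iten X)^*$ has the RNP \cite{RS}. Second, in a real Banach space with the RNP, the functionals that strongly expose a given nonempty closed bounded convex set are dense in the dual \cite{Phelps,Bourgain}.

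\section{Centred mappings}\label{sec:centred}

In this section and the next one we write $E=\Ls(^NX;Y)$. For now the scalars may be real or complex.

\subsection{Definition}
For $A\in E$ and $\delta>0$ let
\[
S(A,\delta)=\{(x,\psi)\in B_X^N\times B_{Y^*}: \re\psi A(x)>\|A\|-\delta\}.
\]
We say that $A$ \emph{forces} a condition on the pair $(x,\psi)$ if the condition holds throughout $S(A,\delta)$ for some $\delta>0$. Since $S(A',\delta/2)\subseteq S(A,\delta)$ whenever $\|A'-A\|\leq\delta/4$, \emph{the set of mappings that force a fixed condition is open}. We use this repeatedly without comment. For a function $f$ of $(x,\psi)$, the symbols $\lim_Af$ and $\limsup_Af$ refer to the filter base $\{S(A,\delta):\delta>0\}$.

\begin{definition}
Let $\eta>0$. A mapping $A\in E$ is \emph{$\eta$-centred} if there is $a\in B_X^N$ such that $A$ forces the condition
\[
\Big\|A\Big(\frac{x+ga}{2}\Big)\Big\|>\|A\|-\eta\quad\text{for some }g\in G.
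\]
\end{definition}

If $A$ is $\eta$-centred, then all mappings close enough to $A$ are $2\eta$-centred.

\subsection{Basic properties}
All our perturbations come from the following lemma. The one in (c) is that of \cite{Lind}.

\begin{lemma}\label{lem:force}
\begin{itemize}
\item[(a)] Let $A,B\in E$, $\theta>0$ and $(a,\chi)\in S(A,\theta^2)$. Then $A+\theta B$ forces $\re\psi B(x)>\re\chi B(a)-2\theta$.
\item[(b)] For each $B\in E$, the set of $A\in E$ such that $\lim_A\psi B(x)$ exists is residual.
\item[(c)] For each $\eta>0$ there is a dense open set of mappings $A\in E$ with the following property: for some $\chi\in B_{Y^*}$ and $y\in B_Y$, the mapping $A$ forces $|\chi A(x)|>\|A\|-\eta$ and $|\psi(y)|>1/2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $(x,\psi)\in S(A+\theta B,\theta^2)$, then
\[
\|A\|+\theta\re\psi B(x)>\|A+\theta B\|-\theta^2>\|A\|+\theta\re\chi B(a)-2\theta^2.
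\]

(b) Let $A\in E$, $\eps>0$ and $c=\limsup_A\re\psi B(x)$. All mappings near $A$ force $\re\psi B(x)<c+\eps$. For every $\theta>0$ there is $(a,\chi)\in S(A,\theta^2)$ with $\re\chi B(a)>c-\eps/2$. By (a), $A+\theta B$ forces $|\re\psi B(x)-c|<\eps$ when $\theta$ is small. Thus the mappings that force $\re\psi B(x)$ into some interval of length $2\eps$ form a dense open set. Intersect these sets over $\eps=1/n$. In the complex case, do the same for $iB$.

(c) Let $A\neq0$ and $(a,\chi)\in S(A,\theta^2)$. Put $y=A(a)/\|A\|$ and $B(x)=\chi(A(x))y$. Then $\|B\|\leq\|A\|$, and $\chi B(a)\to\|A\|$ as $\theta\to0$. By (a), $A+\theta B$ forces $|\chi A(x)|\,|\psi(y)|>\|A\|-o(1)$. So, for small $\theta$, all mappings close enough to $A+\theta B$ have the required property.
\end{proof}

\subsection{Norm attainment in the bidual}

\begin{theorem}\label{thm:criterion}
Suppose that, for every $\eta>0$, the $\eta$-centred mappings are dense in $E$. Then $\NA_s^{**}(^NX;Y)$ is residual in $E$.
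\end{theorem}

\begin{proof}
There is a residual set of nonzero mappings $A$ which, for every $\eta>0$, are $\eta$-centred and have the property in Lemma \ref{lem:force}(c). We show that each such $A$ belongs to $\NA_s^{**}(^NX;Y)$. We may assume $\|A\|=1$.

By a \emph{box} we mean a product $C=C_1\times\dots\times C_N$ of nonempty convex subsets of $B_X$. For $b\in B_X^N$, let $C*b$ be the box $\prod_i\co(C_i\cup\{b_i\})$.

\begin{claim*}
For every $\eps>0$ there are $a\in B_X^N$, $\chi\in B_{Y^*}$ and $\delta>0$ with the following property. If $C$ is a box on which $\|A(\cdot)\|>1-\delta$, then there is $g\in G$ such that $|\chi A|>1-\eps$ on $C*ga$.
\end{claim*}

Put $M=N!+1$. Let $\eta>0$ be small in terms of $\eps$ and $N$, and let $\theta=(2M)^N\eta$. Choose $\chi$ and $\delta'>0$ such that $\|A(x)\|>1-\delta'$ implies $|\chi A(x)|>1-\eta$ for $x\in B_X^N$. As $A$ is $\delta'$-centred, there are $a$ and $\delta$ such that, whenever $\|A(x)\|>1-\delta$, some $g\in G$ and some $\lambda$ of modulus one satisfy
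\begin{equation}\label{eq:mid}
\re\lambda\chi A\Big(\frac{x+ga}{2}\Big)>1-\eta.
\end{equation}
Call a pair $(g,\lambda)$ \emph{$\theta$-good for $x$} if $\re\lambda\chi A>1-\theta$ on $\prod_i\{x_i,(ga)_i\}$.

Let $C$ be as in the claim. Any $M$ points of $C$ have a common $\theta$-good pair. Indeed, apply \eqref{eq:mid} to their arithmetic mean and expand by multilinearity. The result is a convex combination, with weights at least $(2M)^{-N}$, of real numbers not exceeding $1$. Each of these numbers is therefore greater than $1-\theta$.

Fix $x^0\in C$. Suppose that $(g,\lambda)$ and $(g',\lambda')$ are $\theta$-good for $x^0$ and involve the same permutation, so that $(g'a)_i=\omega_i(ga)_i$ with $|\omega_i|=1$. A scalar of modulus at most $1$ and real part greater than $1-\theta$ is within $\sqrt{2\theta}$ of $1$. Evaluating at $x^0$ thus gives $\lambda'/\lambda=1+O(\sqrt\theta)$. Replacing only the $i$-th coordinate of $x^0$ then gives $\omega_i=1+O(\sqrt\theta)$. Consequently, if $\eta$ is small enough, $(g,\lambda)$ is $\eps$-good for every point for which $(g',\lambda')$ is $\theta$-good.

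Among the pairs that are $\theta$-good for $x^0$, select one for each permutation that occurs. Suppose that each selected pair fails to be $\eps$-good for some point of $C$. These at most $N!$ points, together with $x^0$, have a common $\theta$-good pair, and this contradicts the previous paragraph. So one selected pair $(g,\lambda)$ is $\eps$-good for all points of $C$. By multilinearity, $\re\lambda\chi A>1-\eps$ on $C*ga$. The claim is proved.

Apply the claim successively to numbers $\eps_k\to0$, obtaining $a^k,\chi_k,\delta_k$ and choosing $\eps_{k+1}\leq\delta_k$. Given $n$, start with a one-point box on which $\|A(\cdot)\|>1-\delta_n$ and enlarge it by means of the claim for $k=n,n-1,\dots,1$. This yields $b^j\in Ga^j$, $j\leq n$, such that
\begin{equation}\label{eq:tails}
|\chi_kA(b_1^{j_1},\dots,b_N^{j_N})|\geq1-\eps_k\qquad\text{whenever }j_1,\dots,j_N\geq k.
\end{equation}
The orbits $Ga^j$ are norm compact. Hence a diagonal argument over $n$ gives an infinite sequence $(b^j)$ satisfying \eqref{eq:tails}. Let $z_i\in B_{X^{**}}$ be the weak$^*$ limit of $(b_i^j)_j$ along a free ultrafilter. For every Arens extension $\widetilde A$, taking iterated limits in \eqref{eq:tails} gives $|\langle\widetilde A(z),\chi_k\rangle|\geq1-\eps_k$ for all $k$. Thus $\|\widetilde A(z)\|=1$.
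\end{proof}

\section{Positive results}\label{sec:positive}

\subsection{Real scalars}

\begin{theorem}\label{thm:real}
Let $X$ and $Y$ be real Banach spaces. Then $\NA_s^{**}(^NX;Y)$ is residual in $\Ls(^NX;Y)$.
\end{theorem}

The proof finds mappings for which any two almost maximizing tuples are related, up to $G$ and a small error, by an operator of controlled norm.

\begin{proof}
Let $\eta>0$ and let $U\subseteq E\setminus\{0\}$ be nonempty and open. By Theorem \ref{thm:criterion}, it suffices to find an $\eta$-centred element of $U$. We are free to shrink $U$.

\smallskip
\emph{Step 1: normalization.} Take $A\in U$ and $(a,\chi)\in S(A,\theta^2)$ with $\theta^2<\|A\|/2$, so that $\|a_i\|>1/2$. Let $\phi_i\in B_{X^*}$ satisfy $\phi_i(a_i)=\|a_i\|$, and let $u=\sum_it_i\phi_i$, with $(t_i)$ uniformly distributed in $[-1,1]^N$. Each event $|u(a_i)|<\|a_i\|/(2N)$ has probability at most $1/(2N)$. So we can fix $u$ with $\|u\|\leq N$ and $|u(a_i)|\geq1/(4N)$ for all $i$.

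Put $B(x)=u(x_1)\cdots u(x_N)y$, where $y=\pm A(a)$ and the sign makes $\chi B(a)$ positive. Then $\|B\|\leq N^N\|A\|$ and $\chi B(a)\geq(4N)^{-N}\|A\|/2$. Apply Lemma \ref{lem:force}(a) with $\theta$ small. After shrinking $U$, there is $c_0>0$ such that every element of $U$ forces
\[
w(x,\psi):=\psi(y)u(x_1)\cdots u(x_N)>c_0.
\]
From now on we consider only pairs $(x,\psi)$ satisfying this inequality. For them, the vectors $\hat x_i=x_i/u(x_i)$ are uniformly bounded. If $Q$ is a symmetric $N$-linear form and $B=Q(\cdot)y\in E$, then
\begin{equation}\label{eq:access}
\psi B(x)=w(x,\psi)\,Q(\hat x_1,\dots,\hat x_N).
\end{equation}

\smallskip
\emph{Step 2: clusters.} For $v\in X^*$ consider the polynomial $\Pi_v(t)=\prod_i(t-v(\hat x_i))$, which depends on $x$. Let $\mathcal G_v$ be the set of $A\in U$ such that $\lim_Aw$ and $\lim_A\Pi_v$ exist. The coefficients of $w\Pi_v$ have the form \eqref{eq:access}, so $\mathcal G_v$ is residual in $U$ by Lemma \ref{lem:force}(b). For $A\in\mathcal G_v$, the numbers $v(\hat x_i)$, arranged increasingly, converge to the roots of $\lim_A\Pi_v$.

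Choose $v\in X^*$ and $A_0\in\mathcal G_v$ so that the number $r$ of distinct roots of $\lim_{A_0}\Pi_v$ is as large as possible. Let $n_1,\dots,n_r$ be their multiplicities, and surround the roots by open intervals $J_1,\dots,J_r$ with disjoint closures. Shrink $U$ around $A_0$ so that all its elements force each set
\[
I_k(x)=\{i:v(\hat x_i)\in J_k\}
\]
to have exactly $n_k$ elements. We consider only such $x$ from now on, and we restrict all the sets $\mathcal G_{v'}$ to the new $U$. By the maximality of $r$, every $A\in\mathcal G_v$ satisfies
\begin{equation}\label{eq:roots}
\Pi:=\lim\nolimits_A\Pi_v=\prod_{k=1}^r(t-t_k)^{n_k}\qquad\text{for some }t_k\in\overline{J_k}.
\end{equation}
Let $e_1,\dots,e_r$ be the unit vectors of $\R^r$. Define uniformly bounded linear maps $m_x\colon\R^r\to X$ by
\[
m_xe_k=\frac1{n_k}\sum_{i\in I_k(x)}\hat x_i.
\]

\smallskip
\emph{Step 3: perturbations acting on single clusters.} For $C>0$, let $\mathcal F_C$ consist of the functions
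\[
f(x)=\ell(m_x\alpha)\qquad\text{and}\qquad f(x)=-\sum_{\substack{i,j\in I_k(x)\\ i<j}}\ell(\hat x_i)\ell(\hat x_j),
\]
where $\ell\in X^*$ and $\alpha\in\R^r$ have norm at most $C$, and $k\leq r$. We prove the following statement.

\begin{itemize}
\item[$(*)$] Given $A\in\mathcal G_v$ and $C,\eps>0$, there is $\delta>0$ such that, for all $(a,\chi)\in S(A,\delta)$ and all $f\in\mathcal F_C$, some $A'\in U$ with $\|A'-A\|<\eps$ forces $f(x)>f(a)-\eps$.
\end{itemize}

Let $\Pi$ be as in \eqref{eq:roots}. For $p=1,2$ and a polynomial $P$ of degree at most $N$, let $\Lambda_{k,p}(P)$ be the coefficient of $(t-t_k)^{-p}$ in the Laurent expansion of $P/\Pi$ at $t_k$. Consider the symmetric $N$-linear form
\[
Q_{k,p,\ell}(x)=\sum_{|I|=p}\ \prod_{i\in I}\ell(x_i)\cdot\Lambda_{k,p}\Big(\prod_{j\notin I}\big(tu(x_j)-v(x_j)\big)\Big).
\]
The coefficient of $(t-t_k)^{-p}$ in a product of $p$ factors of the form $(t-t_l)^{-1}$ is $1$ if all of them have $l=k$, and is $0$ otherwise. Therefore
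\[
\lim\nolimits_A\ \sup_{\|\ell\|\leq C}\Big|Q_{k,p,\ell}(\hat x)-\sum_{I\subseteq I_k(x),\,|I|=p}\ \prod_{i\in I}\ell(\hat x_i)\Big|=0.
\]
Multiply these forms by $y/\lim_Aw$ and take linear combinations. By \eqref{eq:access}, we obtain a bounded family $(B_f)_{f\in\mathcal F_C}$ in $E$ and $\delta_0>0$ such that $|\psi B_f(x)-f(x)|<\eps/4$ on $S(A,\delta_0)$ for all $f$. Choose $\theta<\eps/4$ so small that $\theta^2<\delta_0$ and that every $A+\theta B_f$ lies in $U$, is within $\eps$ of $A$, and forces $(x,\psi)\in S(A,\delta_0)$. Lemma \ref{lem:force}(a) now gives $(*)$ with $\delta=\theta^2$.

\smallskip
\emph{Step 4: the clusters collapse in norm.} We show that
\begin{equation}\label{eq:collapse}
\lim\nolimits_A\ \max_{i\in I_k(x)}\|\hat x_i-m_xe_k\|=0\qquad(A\in\mathcal G_v,\ k\leq r).
\end{equation}
Suppose not. Then there is $\kappa>0$ such that every $S(A,\delta)$ contains a pair $(a,\chi)$ with $\ell_0(\hat a_{i_0}-m_ae_k)\geq\kappa$ for some $i_0\in I_k(a)$ and $\ell_0\in B_{X^*}$. The functional $\ell=\ell_0-\ell_0(m_ae_k)u$ is bounded independently of $\delta$. The numbers $\ell(\hat a_i)$, $i\in I_k(a)$, add up to zero, and one of them is at least $\kappa$. As they are real,
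\[
-\sum_{\substack{i,j\in I_k(a)\\ i<j}}\ell(\hat a_i)\ell(\hat a_j)=\frac12\sum_{i\in I_k(a)}\ell(\hat a_i)^2\geq\frac{\kappa^2}{2}.
\]
By $(*)$, for one such $\ell$ some $A'\in U$ forces the corresponding function of $x$ to exceed $\kappa^2/4$. Hence $A'$ forces two of the numbers $\ell(\hat x_i)$, $i\in I_k(x)$, to have product less than $-\kappa^2/(4N^2)$, and so to differ by at least $\kappa/N$.

Let $v'=v+s\ell$, where $s>0$ is so small that the numbers $v'(\hat x_i)$ from different clusters stay in disjoint closed neighbourhoods of the intervals $J_l$. Moving $A'$ slightly, we may assume $A'\in\mathcal G_v\cap\mathcal G_{v'}$. Then $\lim_{A'}\Pi_{v'}$ has a root in each of these neighbourhoods. By \eqref{eq:roots} for $A'$, it has two roots at distance at least $s\kappa/N$ in the $k$-th one. This contradicts the maximality of $r$.

\smallskip
\emph{Step 5: linear relations between the clusters.} Fix $\alpha\in\R^r$ and a nonempty bounded set $K\subseteq X^*$, and put $f(x)=\sup_{\ell\in K}\ell(m_x\alpha)$. For $\eps>0$, consider the mappings in $U$ that force
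\[
c-\eps<\ell(m_x\alpha)\leq f(x)<c+\eps
\]
for some fixed $c\in\R$ and $\ell\in K$. They form an open set. This set is dense in $U$: given $A\in\mathcal G_v$, take $c=\limsup_Af$ and apply $(*)$ to $a$ and $\ell$ with $\ell(m_a\alpha)>c-\eps/2$.

Taking singletons for $K$, we see that for each $\ell\in X^*$ the limit $\lim_A\ell\circ m_x$ exists for a residual set of $A\in U$. Taking $K=B_{X^*}$ and $\alpha\in\mathbb Q^r$, we obtain a residual subset $\mathcal G\subseteq\mathcal G_v$ of $U$ with the following two properties. For $A\in\mathcal G$ the limit
\[
p_A(\alpha)=\lim\nolimits_A\|m_x\alpha\|
\]
exists, and for every $\eps>0$ there is $\ell\in B_{X^*}$ such that $A$ forces $\ell(m_x\alpha)>p_A(\alpha)-\eps$. Since the $m_x$ are uniformly bounded, both properties extend to all $\alpha\in\R^r$. The function $p_A$ is a seminorm, and $p_A(e_k)>0$ because $u(m_xe_k)=1$.

Choose $A_1\in\mathcal G$ with $\dim\ker p_{A_1}$ minimal, and let $F$ be a complement of this kernel in $\R^r$. Using a fine finite net in the unit sphere of $F$, we find $c_1>0$ and an operator $\pi=(\ell_1,\dots,\ell_n)\colon X\to\R^n$ such that $A_1$ forces
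\[
\|\pi m_x\alpha\|\geq c_1\|\alpha\|\quad\text{for all }\alpha\in F.
\]
Fix $A\in\mathcal G$ so close to $A_1$ that it forces the same condition, and such that $L=\lim_A\pi m_x$ exists. Then $L$ is injective on $F$, so $\dim\ker L\leq\dim\ker p_{A_1}\leq\dim\ker p_A$. Since clearly $\ker p_A\subseteq\ker L$, we get
\begin{equation}\label{eq:ker}
\ker L=\ker p_A.
\end{equation}

\smallskip
\emph{Step 6: conclusion.} Choose a linear map $L'\colon\R^n\to\R^r$ with $LL'L=L$, and define uniformly bounded operators $R_a=m_aL'\pi$ on $X$. Let $(x,\psi),(a,\chi)\in S(A,\delta)$, $i\in I_k(x)$ and $j\in I_k(a)$. The distances between consecutive terms of
\[
R_a\hat x_i,\qquad R_am_xe_k,\qquad m_aL'Le_k,\qquad m_ae_k,\qquad\hat a_j
\]
tend to zero uniformly as $\delta\to0$. This follows, in turn, from \eqref{eq:collapse}, the definition of $L$, \eqref{eq:ker} applied to $L'Le_k-e_k$, and \eqref{eq:collapse} again. Moreover, $|u(x_i)|=\|x_i\|/\|\hat x_i\|$ and $|u(a_j)|$ both tend to $1/p_A(e_k)$.

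Now match $I_k(x)$ with $I_k(a)$ for each $k$ and adjust the signs. It follows that, given $\eps\in(0,1)$, there is $\delta>0$ such that for all $(x,\psi),(a,\chi)\in S(A,\delta)$ some $g\in G$ satisfies
\begin{equation}\label{eq:transport}
\|R_ax_i-(ga)_i\|<\eps\quad\text{and}\quad\|R_aa_i-a_i\|<\eps\qquad(i\leq N).
\end{equation}
Take $\theta$ small and $(a,\chi)\in S(A,\theta^2)$. Put $T=\frac12(\id+R_a)$ and $A'=A+\theta\,A\circ T$. Then $A'\in U$, and $A'$ forces $(x,\psi)\in S(A,\delta)$. By Lemma \ref{lem:force}(a) and the second inequality in \eqref{eq:transport}, it also forces $\|A(Tx)\|>\|A\|-O(\eps+\theta)$. By the first inequality in \eqref{eq:transport}, it therefore forces
\[
\Big\|A'\Big(\frac{x+ga}{2}\Big)\Big\|>\|A'\|-O(\eps+\theta)\quad\text{for some }g\in G.
\]
The implied constants do not depend on $\eps$, $\theta$ or $a$. Hence $A'$ is $\eta$-centred when $\eps$ and $\theta$ are small.
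\end{proof}

\subsection{Complex scalars}
If $X^*$ is separable and has the approximation property, then $X$ has the MAP by a theorem of Grothendieck (see \cite{Ryan}). So part (a) below contains \cite[Theorem 3.1]{CLM15}. Part (b) shows that, for bilinear mappings, separability of the dual is enough by itself.

\begin{theorem}\label{thm:complex}
Let $X$ and $Y$ be complex Banach spaces. Then $\NA_s^{**}(^NX;Y)$ is residual in $\Ls(^NX;Y)$ in each of the following cases:
\begin{itemize}
\item[(a)] $X$ has the MAP;
\item[(b)] $N=2$ and $X$ is Asplund.
\end{itemize}
\end{theorem}

\begin{proof}
Let $U\subseteq E$ be a nonempty open set which is bounded and bounded away from $0$, and let $\eps>0$ be small. By Theorem \ref{thm:criterion}, it suffices to find an $O(\eps)$-centred element of $U$, where the constants depend only on $N$ and $U$.

(a) By Lemma \ref{lem:force}(c), some $A_0\in U$ forces $|\psi(y)|>1/2$ for some $y\in B_Y$. Take $(a,\chi)\in S(A_0,\theta^2)$ and a finite-rank contraction $R$ on $X$ with $\|Ra_i-a_i\|<\theta$. Put $T=\frac12(\id+R)$ and $A_1=A_0+\theta\,A_0\circ T$. For small $\theta$, the mapping $A_1$ lies in $U$, is within $\eps$ of $A_0$, and forces
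\[
|\psi(y)|>1/2\qquad\text{and}\qquad\|A_0(Tx)\|>\|A_0\|-\eps.
\]
As $\|Tx_i\|\leq(1+\|Rx_i\|)/2$, it also forces $\|Rx_i\|>1-O(\eps)$.

By Lemma \ref{lem:force}(b), there is $A\in U$ within $\eps$ of $A_0$ which forces the same conditions and for which
\[
\lim\nolimits_A\ \psi(y)\,Rx_1\vee\dots\vee Rx_N
\]
exists, this tensor having finitely many coordinates. By \eqref{eq:ufd}, all cluster points of the tuple $(Rx_i/\|Rx_i\|)_i$ lie in a single orbit $Gb$. By compactness, $A$ forces $\max_i\|Rx_i-(gb)_i\|=O(\eps)$ for some $g\in G$. Thus $Tx$ is within $O(\eps)$ of $(x+gb)/2$, and $A$ is $O(\eps)$-centred.

(b) By Lemma \ref{lem:force}(c), some $A_0\in U$ forces $|\chi A_0(x)|>\|A_0\|-\eps$ and $|\psi(y)|>1/2$ for suitable $\chi$ and $y$. Define a contraction $R\colon X\to X^*$ by $Rp=\chi A_0(p,\cdot)/\|A_0\|$. Then $A_0$ forces $\|Rx_i\|>1-O(\eps)$.

The space $Z=(X\iten X)^*$ has the RNP. Consider the bounded set
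\[
\big\{\big(\re\psi A_0(x),\ \psi(y)\,Rx_1\vee Rx_2\big):(x,\psi)\in B_X^2\times B_{Y^*}\big\}\subseteq\R\oplus Z.
\]
Its closed convex hull is strongly exposed by $(t,z)\mapsto t+\re\zeta(z)$ for some $\zeta\in Z^*$ of arbitrarily small norm. Put $A(x)=A_0(x)+\zeta(Rx_1\vee Rx_2)y$. If $\zeta$ is small, then $A$ lies in $U$, is within $\eps$ of $A_0$, and forces the conditions above. Moreover, $\tau=\lim_A\psi(y)Rx_1\vee Rx_2$ exists in $Z$, and hence in the norm of bilinear forms on $X$.

The form $\tau$ has rank at most two, so $X_0=\{p\in X:\tau(p,\cdot)=0\}$ has finite codimension. Writing $f_i=Rx_i$, we have
\[
\lim\nolimits_A\ \sup_{p\in B_{X_0}}\|f_1(p)f_2+f_2(p)f_1\|=0.
\]
Evaluation at $p$ shows that the smaller of $|f_1(p)|$ and $|f_2(p)|$ tends to zero uniformly. Since the $\|f_i\|$ are bounded below, so does the larger. Hence $Rx_1$ and $Rx_2$ approach the finite-dimensional space $X_0^\perp$.

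Compactness and \eqref{eq:ufd} now show, as in (a), that on some $S(A,\delta)$ the pair $Rx$ stays within $O(\eps)$ of a single $G$-orbit. Fix one such $x$ and call it $a$. Then $A$ forces $\max_i\|Rx_i-R(ga)_i\|=O(\eps)$ for some $g\in G$. Changing one variable at a time and using the symmetry of $A_0$, we get
\[
\Big|\chi A_0\Big(\frac{x+ga}{2}\Big)-\chi A_0(x)\Big|=O(\eps).
\]
So $A$ is $O(\eps)$-centred.
\end{proof}

\section{On the failure of the complex theorem}\label{sec:counter}

In this section all spaces are complex unless stated otherwise.

\begin{theorem}\label{thm:counter}
There is a complex Banach space $X$ with a Schauder basis such that the following hold for every $N\geq2$ and every complex Banach space $Y\neq\{0\}$.
\begin{itemize}
\item[(a)] There is a nonempty open subset of $\Ls(^NX;Y)$ none of whose elements has a norm-attaining Arens extension.
\item[(b)] The norm-attaining mappings are dense in the space of all continuous $N$-linear mappings from $X^N$ to $Y$.
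\end{itemize}
\end{theorem}

We will build a tree of pairs of vectors in which the symmetric product of each pair is a convex combination of the symmetric products of its successors. At the same time, we will build a symmetric form that equals $1$ on each pair and has modulus at most $\rho<1$ on any other two of the vectors. The tree repeats a single finite configuration, which we describe first.

\subsection{A finite configuration}
We write $z^2$ for $z\otimes z$. On $\C^n$ we use the \emph{bilinear} product $v\cdot v'=\sum_jv_jv_j'$, and we put $q(v)=v\cdot v$. Let $\mathbf e=(1,0,\dots,0)\in\C^6$. On $Z=\C\times\C^6\times\C$ define
\[
D_0\big((\alpha,v,\beta),(\alpha',v',\beta')\big)=\alpha\beta'+\alpha'\beta-2\,v\cdot v',
\]
and set
\[
m=(1,0,1),\qquad h=(0,i\mathbf e,0),\qquad\Phi(v)=(1,v,q(v)).
\]
Direct computation gives $D_0(m,m)=D_0(h,h)=2$, $D_0(m,h)=0$, and
\begin{gather}
D_0(\Phi(v),\Phi(v'))=q(v-v'),\qquad D_0(\Phi(v),m\pm h)=q(v)+1\mp2iv_1,\label{eq:D0}\\
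m^2-h^2=\tfrac12\big(\Phi(\mathbf e)^2+\Phi(-\mathbf e)^2\big).\label{eq:twopoint}
\end{gather}
We also have $Z=\C m\oplus\C h\oplus W$, where $W=\{(0,v,\beta):v_1=0\}$. Note that $D_0(h,w)=0$ for $w\in W$. We put $b(w)=D_0(m,w)$.

The first lemma replaces \eqref{eq:twopoint} by a representation that survives small perturbations.

\begin{lemma}\label{lem:moments}
There are a finite set $F\subseteq\C^6$ and numbers $r,c_0>0$ with the following properties.
\begin{itemize}
\item[(a)] For $v\in F$ and $\zeta\in[-r,r]^6$ we have $\re D_0(\Phi(v+\zeta),m\pm h)\geq c_0$. If also $v'\in F\setminus\{v\}$ and $\zeta'\in[-r,r]^6$, then $\re D_0(\Phi(v+\zeta),\Phi(v'+\zeta'))\geq c_0$.
\item[(b)] For every random vector $\zeta$ taking finitely many values in $[-r,r]^6$, the tensor $m^2-h^2$ lies in $\co\{\mathbb E\,\Phi(v+\zeta)^2:v\in F\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the open cone $\Omega=\{v\in\C^6:\re q(v)>0\}$. Take a sequence $(\theta_k)_{k\geq1}$ of unit vectors of $\Omega$ having every unit vector of $\Omega$ as a cluster point. Put $v^0=0$ and $v^k=R_k\theta_k$. By \eqref{eq:D0}, if $R_k\to\infty$ fast enough, then
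\begin{equation}\label{eq:spacelike}
\re D_0(\Phi(v^k),m\pm h)>0\quad\text{and}\quad\re D_0(\Phi(v^k),\Phi(v^l))>0\qquad(k\neq l).
\end{equation}

Let $\mathcal A\subseteq Z\otimes Z$ be the real affine hull of $\{\Phi(v)^2:v\in\C^6\}$. It contains $\tau=m^2-h^2$ by \eqref{eq:twopoint}. We claim that $\tau$ is interior to $\co\{\Phi(v^k)^2:k\geq0\}$ relative to $\mathcal A$. Otherwise, some nonconstant real affine function on $\mathcal A$ vanishes at $\tau$ and is nonnegative at every $\Phi(v^k)^2$. Composing it with $\Phi(\cdot)^2$, we obtain a holomorphic polynomial $P$ on $\C^6$, of degree $j\in\{1,2,3,4\}$, such that
\[
\re P(v^k)\geq0\quad(k\geq0),\qquad\re\big(P(\mathbf e)+P(-\mathbf e)\big)=0.
\]
Let $P_j$ be its leading homogeneous part. Dividing by $R_k^j$ and passing to limits gives $\re P_j\geq0$ on $\Omega$. Since $P_j$ is an open map, $\re P_j>0$ on $\Omega$.

The degree $j$ cannot be odd, because $\Omega=-\Omega$. It cannot be $4$, because $P_4$ takes opposite values at the points $e^{\pm i\pi/8}\mathbf e\in\Omega$. If $j=2$, then
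\[
0=\tfrac12\re\big(P(\mathbf e)+P(-\mathbf e)\big)=\re P(0)+\re P_2(\mathbf e)>0.
\]
This contradiction proves the claim.

It follows that, for some finite $F\subseteq\{v^k:k\geq0\}$, the set $\co\{\Phi(v)^2:v\in F\}$ contains a ball of $\mathcal A$ centred at $\tau$. If its generators are moved within $\mathcal A$ by less than the radius of that ball, their convex hull still contains $\tau$. Hence (b) holds for small $r$. Assertion (a) follows from \eqref{eq:spacelike} by continuity.
\end{proof}

Next we split each point of $F$ into a fine real grid and attach almost orthogonal vectors to the grid points. The dimension $6$ is chosen so that the products of these vectors are much smaller than the squared mesh of the grid.

\begin{lemma}\label{lem:gadget}
There are $C\geq1$, $c\in(0,1)$, a space $H=\C^n$, a finite set $\Sigma$ with probability weights $(\nu_s)$, and vectors
\[
z_s=m+\xi_sh+w_s\in Z\quad(w_s\in W),\qquad e_s,f_s\in H\qquad(s\in\Sigma),
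\]
such that, for all $s\neq s'$ in $\Sigma$:
\begin{itemize}
\item[(a)] $D_0(z_s,z_s)=0$, \ $e_s\cdot e_s=f_s\cdot f_s=2$, \ $e_s\cdot f_s=0$, \ and $|\xi_s|,|b(w_s)|\leq C$;
\item[(b)] $\re D_0(z_s,m\pm h)\geq2c$ and $\re D_0(z_s,z_{s'})\geq2c$;
\item[(c)] $|e_s\cdot e_{s'}|$, $|e_s\cdot f_{s'}|$ and $|f_s\cdot f_{s'}|$ are at most $c/(6C^2)$;
\item[(d)] $\sum_{s\in\Sigma}\nu_s\big((z_s+e_s)^2-f_s^2\big)=m^2-h^2$ in $(Z\oplus H)\otimes(Z\oplus H)$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $F,r,c_0$ from Lemma \ref{lem:moments}. Let $L$ be a large integer and $M=6L$. For $\omega\in\{-1,1\}^M$ define $\zeta_\omega\in[-r,r]^6$ by
\[
(\zeta_\omega)_j=r\sum_{k=1}^L2^{-k}\omega_{(j-1)L+k}\qquad(j\leq6).
\]
Then $q(\zeta_\omega-\zeta_{\omega'})\geq4r^24^{-L}$ for $\omega\neq\omega'$. Let $\Sigma=F\times\{-1,1\}^M$ and $z_{(v,\omega)}=\Phi(v+\zeta_\omega)$. By Lemma \ref{lem:moments}(b), there are probability weights $\nu_{(v,\omega)}$, independent of $\omega$, with
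\begin{equation}\label{eq:second}
\sum_s\nu_sz_s^2=m^2-h^2.
\end{equation}
The vectors $z_s$ are bounded independently of $L$, so the bounds in (a) hold with a constant $C$ independent of $L$. For large $L$, assertion (b) holds with $c=r^24^{-L}$.

For $S\subseteq\{1,\dots,M\}$ let $\omega_S=\prod_{j\in S}\omega_j$. Let $\beta(S)$ be $1$ or $-1$ according as $S$ contains an even or an odd number of the sets $\{2j-1,2j\}$. Then
\[
\sum_S\beta(S)\omega_S=\prod_{j=1}^{M/2}(1+\omega_{2j-1}+\omega_{2j}-\omega_{2j-1}\omega_{2j})=\pm2^{M/2},
\]
while $\sum_S\omega_S=0$ unless $\omega=(1,\dots,1)$. Put $\mathcal S^\pm=\{S:|S|\geq3,\ \beta(S)=\pm1\}$. At most $M^2$ sets have fewer than three elements. Therefore
\[
|\mathcal S^\pm|\geq2^{M-1}-2^{M/2}-M^2,\qquad\Big|\sum_{S\in\mathcal S^\pm}\omega_S\Big|\leq2^{M/2}+M^2\quad(\omega\neq(1,\dots,1)).
\]
So the real unit vectors $\phi_\omega^\pm=|\mathcal S^\pm|^{-1/2}(\omega_S)_{S\in\mathcal S^\pm}$ satisfy $\phi_\omega^\pm\cdot\phi_{\omega'}^\pm=O(8^{-L})$ for $\omega\neq\omega'$.

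Let $H$ be the orthogonal sum of copies of $\C^{\mathcal S^+}\oplus\C^{\mathcal S^-}$, one for each $v\in F$. For $s=(v,\omega)$ put
\[
e_s=(\phi_\omega^+,\phi_\omega^-),\qquad f_s=(\phi_\omega^+,-\phi_\omega^-)
\]
in the copy indexed by $v$. This gives (a). It also gives (c) for large $L$, since $8^{-L}=o(4^{-L})$.

Finally, fix $v$ and average over $\omega$. The coordinates of $z_s$ are polynomials of degree at most $2$ in $\omega$, so $z_s\otimes e_s$ and $e_s\otimes z_s$ have mean zero. The tensor
\[
e_s^2-f_s^2=2(\phi_\omega^+\otimes\phi_\omega^-+\phi_\omega^-\otimes\phi_\omega^+)
\]
has mean zero because $\mathcal S^+$ and $\mathcal S^-$ are disjoint. Thus (d) follows from \eqref{eq:second}.
\end{proof}

\subsection{The space}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
\emph{Step 1: the tree.} Let $\mathcal T$ be the set of finite words in the alphabet $\Sigma$, including the empty word $\varnothing$. We write $t'\succeq t$ if $t'$ begins with $t$. Form the algebraic direct sum
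\[
V=\C m_\varnothing\oplus\C h_\varnothing\oplus\bigoplus_{t\in\mathcal T}(W_t\oplus H_t),
\]
where $W_t,H_t$ are copies of $W,H$. Let $\langle\cdot,\cdot\rangle$ be the symmetric bilinear form on $V$ for which all summands are mutually orthogonal, which satisfies $\langle m_\varnothing,m_\varnothing\rangle=\langle h_\varnothing,h_\varnothing\rangle=2$, and which agrees with $D_0$ on each $W_t$ and with the dot product on each $H_t$.

Put $e_\varnothing=m_\varnothing$. For $t\in\mathcal T$ and $s\in\Sigma$, let $w_{ts}\in W_t$ and $e_{ts},h_{ts}\in H_t$ be the copies of $w_s$, $e_s$ and $f_s$, respectively, and define
\begin{equation}\label{eq:recursion}
m_{ts}=m_t+\xi_sh_t+w_{ts}+e_{ts}.
\end{equation}
Let $b_t$ be the functional that equals $b$ on $W_t$ and vanishes on the other summands, and let $\lambda_t=\frac12\langle e_t,\cdot\rangle$. Define
\[
D(p,p')=\langle p,p'\rangle+\sum_{t\in\mathcal T}\big(\lambda_t(p)b_t(p')+b_t(p)\lambda_t(p')\big).
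\]
The sum is finite for any $p,p'\in V$.

Let $V_t=\bigoplus_{t'\succeq t}(W_{t'}\oplus H_{t'})$, and let $V^t$ be the sum of the remaining summands. We have $W_{t'}\subseteq V_t$ exactly when $t'\succeq t$, and $e_{t'}\in V_t$ exactly when $t'\succeq t$ and $t'\neq t$. Hence
\begin{equation}\label{eq:cross}
D(p,p')=\lambda_t(p)b_t(p')\qquad(p\in V^t,\ p'\in V_t).
\end{equation}
Also $m_t,h_t\in V^t$, and Lemma \ref{lem:gadget}(a) gives $\lambda_t(m_t)=1$ and $\lambda_t(h_t)=0$.

Let $J_t\colon Z\oplus H\to V$ be the linear map that sends $m,h$ to $m_t,h_t$ and identifies $W,H$ with $W_t,H_t$. We claim that
\begin{equation}\label{eq:copy}
D\big(J_t(z+n),J_t(z'+n')\big)=D_0(z,z')+n\cdot n'\qquad(z,z'\in Z,\ n,n'\in H).
\end{equation}
On $W_t\oplus H_t$ the form $D$ agrees with $\langle\cdot,\cdot\rangle$. By \eqref{eq:cross}, the products of $m_t$ and $h_t$ with $W_t\oplus H_t$ are also as required. So \eqref{eq:copy} reduces to
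\[
D(m_t,m_t)=D(h_t,h_t)=2,\qquad D(m_t,h_t)=0.
\]
This holds for $t=\varnothing$. It passes from $t$ to $ts$ by Lemma \ref{lem:gadget}(a), because $m_{ts}=J_t(z_s+e_s)$ and $h_{ts}=J_tf_s$. The claim follows by induction.

Put $p_{t,\pm}=m_t\pm h_t$. Applying $J_t\otimes J_t$ to Lemma \ref{lem:gadget}(d), we obtain
\begin{equation}\label{eq:martingale}
B(p_{t,+},p_{t,-})=\sum_{s\in\Sigma}\nu_sB(p_{ts,+},p_{ts,-})
\end{equation}
for every \emph{symmetric} bilinear mapping $B$ on the span of these vectors.

\smallskip
\emph{Step 2: the gap.} Let $I=\mathcal T\times\{+,-\}$, and for $i=(t,\pm)$ write $\bar\imath=(t,\mp)$. Then $D(p_i,p_{\bar\imath})=0$. We show that $D(p_i,p_j)$ is bounded on $I\times I$ and that
\begin{equation}\label{eq:gap}
\re D(p_i,p_j)\geq c\qquad(j\neq\bar\imath).
\end{equation}
Let $\Gamma_t=\{p_{t',\pm}:t'\succeq t\}$. By \eqref{eq:recursion}, every $p\in\Gamma_t$ can be written as
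\begin{equation}\label{eq:shape}
p=m_t+\xi h_t+d,\qquad d\in V_t,\quad|\xi|\leq C,\quad|b_t(d)|\leq C.
\end{equation}
Indeed, either $\xi=\pm1$ and $d=0$, or $p\in\Gamma_{ts}$ for some $s$, in which case $\xi=\xi_s$ and $b_t(d)=b(w_s)$. In particular, every $p\in\Gamma_{ts}$ has the form
\[
p=J_t(z_s+n)+d,\qquad n=e_s+\xi f_s,\quad d\in V_{ts},\quad|\xi|\leq C,\quad|b_{ts}(d)|\leq C.
\]

There are three cases. First, $D(p_i,p_i)=4$. Second, for $p\in\Gamma_{ts}$ as above, \eqref{eq:cross} and \eqref{eq:copy} give
\[
D(p_{t,\pm},p)=D_0(m\pm h,z_s),
\]
since $\lambda_{ts}(p_{t,\pm})=0$. Third, let $p\in\Gamma_{ts}$ and $p'=J_t(z_{s'}+n')+d'\in\Gamma_{ts'}$ with $s\neq s'$. By \eqref{eq:cross} we have $D(d,d')=0$, and
\[
D(p,p')=D_0(z_s,z_{s'})+n\cdot n'+\tfrac12(e_s\cdot n')\,b_{ts}(d)+\tfrac12(e_{s'}\cdot n)\,b_{ts'}(d').
\]
By Lemma \ref{lem:gadget}(c), the last three terms together have modulus at most
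\[
\big((1+C)^2+C(1+C)\big)\frac{c}{6C^2}\leq c.
\]
Lemma \ref{lem:gadget}(b) now gives \eqref{eq:gap}. Boundedness follows from the same formulas, since $\Sigma$ is finite.

We have $\lambda_\varnothing(p_i)=1$ for all $i$. Hence, for small $\eps>0$, there is $\rho\in(0,1)$ such that the symmetric form $A=\lambda_\varnothing\otimes\lambda_\varnothing-\eps D$ satisfies
\begin{equation}\label{eq:A}
A(p_i,p_{\bar\imath})=1,\qquad|A(p_i,p_j)|\leq\rho\quad(j\neq\bar\imath).
\end{equation}

\smallskip
\emph{Step 3: the norm and the basis.} Choose $\sqrt\rho<\gamma_0<\gamma_1<\cdots$ with $\gamma_k\to1$. For $i=(t,\pm)$ put $x_i=\gamma_{|t|}p_i$, where $|t|$ is the length of $t$. Give the span of the $x_i$ the Minkowski functional of their absolutely convex hull. Let $X_0$ be the completion of its quotient by the kernel of this seminorm. Then $B_{X_0}$ is the closed absolutely convex hull of the $x_i$. The operator $Q\colon\ell_1(I)\to X_0$ that sends the unit vectors to the $x_i$ is a quotient map. By \eqref{eq:A}, $A$ defines a symmetric form of norm one on $X_0$. Our space is
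\[
X=X_0\oplus_1\C.
\]

Enumerate $\mathcal T$ by increasing length. For $k\geq0$, let $P_k$ be the coordinate projection of $V$ onto the sum of $\C m_\varnothing\oplus\C h_\varnothing$ and the first $k$ blocks $W_t\oplus H_t$. If $t'$ is among the first $k$ words, then $P_kp_{t',\pm}=p_{t',\pm}$. Otherwise, let $t$ be the shortest initial segment of $t'$ that is not among them. Then \eqref{eq:shape} gives $P_kp_{t',\pm}=m_t+\xi h_t$, which has norm at most $(1+C)/\gamma_0$.

So the $P_k$ induce uniformly bounded projections on $X_0$. They satisfy $P_kP_l=P_{\min(k,l)}$ and converge pointwise to the identity. They therefore define a finite-dimensional decomposition with blocks of bounded dimension. Choosing an Auerbach basis in each block, we get a Schauder basis of $X_0$, and hence one of $X$.

\smallskip
\emph{Step 4: bilinear mappings on $X_0$.} Fix a unit vector $y\in Y$, and put $\delta=(1-\rho)/2$ and $\rho'=(1+\rho)/2$. Let $B\in\Ls(^2X_0;Y)$ satisfy $\|B-A(\cdot)y\|<\delta$. We show that no Arens extension of $B$ attains its norm.

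We have $\|B\|>\rho'$, and $\|B(x_i,x_j)\|\leq\rho'$ for $j\neq\bar\imath$. If $i=(t,\pm)$ and $|t|=k$, then \eqref{eq:martingale} gives
\[
\|B(x_i,x_{\bar\imath})\|\leq\Big(\frac{\gamma_k}{\gamma_{k+1}}\Big)^2\|B\|<\|B\|.
\]
Put $y_i=(1-\rho'/\|B\|)B(x_i,x_{\bar\imath})$, so that $\|y_i\|<\|B\|-\rho'$ for all $i$. The norm of a bilinear mapping on $\ell_1(I)$ is the supremum of the norms of its matrix entries. Hence
\begin{equation}\label{eq:split}
B\circ Q=B'+B'',\qquad\|B'\|\leq\rho',\qquad B''(\alpha,\alpha')=\sum_{i\in I}\alpha_i\alpha'_{\bar\imath}\,y_i.
\end{equation}

Let $\mu,\mu'\in B_{\ell_1(I)^{**}}$, and let $\mu_i,\mu_i'$ be their values on the coordinate functionals. Then $\sum_i|\mu_i|\leq1$ and $\sum_i|\mu_i'|\leq1$. Taking the two weak$^*$ limits in either order, we see that both Arens extensions of $B''$ take the value $\sum_i\mu_i\mu'_{\bar\imath}y_i$ at $(\mu,\mu')$. This vector has norm strictly less than $\|B\|-\rho'$. So every Arens extension $\widetilde B$ of $B$ satisfies
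\[
\|\widetilde B(Q^{**}\mu,Q^{**}\mu')\|<\|B\|.
\]
Since $Q^{**}$ maps $B_{\ell_1(I)^{**}}$ onto $B_{X_0^{**}}$, the extension $\widetilde B$ does not attain its norm.

\smallskip
\emph{Step 5: proof of} (a). Let $x_*=(0,1)\in X$. Define $A_N\in\Ls(^NX;Y)$ by
\[
A_N(p,p',x_*,\dots,x_*)=A(p,p')y\qquad(p,p'\in X_0),
\]
and let it vanish on the tuples from $X_0\cup\{x_*\}$ that do not have exactly two entries in $X_0$. As $X$ is an $\ell_1$-sum, $\|A_N\|=1$.

Let $B\in\Ls(^NX;Y)$ satisfy $\|B-A_N\|<\delta$, and suppose that an Arens extension of $B$ attains its norm. By multilinearity, it does so at a tuple with entries in $B_{X_0^{**}}\cup\{x_*\}$. Exactly two of these entries lie in $X_0^{**}$, since otherwise the value has norm less than $\delta<\|B\|$. Then the restriction of $B(\cdot,\cdot,x_*,\dots,x_*)$ to $X_0^2$ has a norm-attaining Arens extension. This contradicts Step 4.

\smallskip
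\emph{Step 6: proof of} (b). For $i=(t,\pm)$ let $x_i^*=\gamma_{|t|}^{-2}A(\cdot,x_{\bar\imath})$, extended by $0$ at $x_*$. Add to the families $(x_i)$ and $(x_i^*)$ the vector $x_*$ and its coordinate functional. Then $B_X$ is the closed absolutely convex hull of the $x_i$, and
\[
x_i^*(x_i)=1,\qquad|x_i^*(x_j)|\leq\rho_0:=\rho/\gamma_0^2<1\quad(j\neq i).
\]
This is Schachermayer's property $\alpha$ \cite{Sch}, and the usual argument applies. Given a continuous $N$-linear mapping $B\neq0$ and $\theta>0$, choose $a=(x_{i_1},\dots,x_{i_N})$ with $(1+\theta)\|B(a)\|>(1+\theta\rho_0)\|B\|$. Then
\[
B+\theta\,x_{i_1}^*\otimes\dots\otimes x_{i_N}^*\otimes B(a)
\]
attains its norm at $a$.
\end{proof}

\subsection{Consequences}
An operator $T\colon X\to X^*$ is \emph{symmetric} if $Tp(p')=Tp'(p)$ for all $p,p'\in X$. Within this class, Zizler's theorem holds over $\R$, whereas even Lindenstrauss' theorem fails over $\C$.

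\begin{corollary}
On every real Banach space, the symmetric operators whose adjoints attain their norm are residual among the symmetric operators. There is a complex Banach space on which the symmetric operators whose second adjoints attain their norm are not dense among the symmetric operators.
\end{corollary}

\begin{proof}
One Arens extension of the form associated with $T$ is $(z_1,z_2)\mapsto z_1(T^*z_2)$. So the first assertion follows from Theorem \ref{thm:real}.

For the second, let $T\colon X_0\to X_0^*$ correspond to a form $B$ as in Step 4, with $Y=\C$. By \eqref{eq:split}, $Q^*TQ=T'+T''$, where $\|T'\|\leq\rho'$ and $T''\colon\ell_1(I)\to\ell_\infty(I)$ is a weighted permutation of coordinates. The operator $T''$ factors through $\ell_2(I)$. Hence, for $\mu\in B_{\ell_1(I)^{**}}$, the vector $(T'')^{**}\mu$ belongs to $c_0(I)$, and its coordinates are the numbers $\mu_iy_i$. Its norm is therefore less than $\|B\|-\rho'$. Since $Q^{***}$ is an isometric embedding, $\|T^{**}Q^{**}\mu\|<\|T\|$ for all such $\mu$.
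\end{proof}

We now return to integral representations. The next corollary shows that the integral formula of \cite{CLM15} can fail in a space with a basis, whatever notion of measurability is used. We write $\INA_{w^*}$ for the class of weak$^*$ integral projective norm-attaining tensors of \cite[Section 3]{ADGJR}, that is, the tensors that are Bochner integrals of $x\otimes y$ against a positive weak$^*$ Borel measure on the product of the unit balls whose mass equals the norm of the tensor.

\begin{corollary}
Let $X$ be the space of Theorem \ref{thm:counter}. There is a symmetric tensor $\tau\in X\pten X$ of norm one for which no probability measure $\mu$, on any $\sigma$-algebra of subsets of $B_{X^{**}}\times B_{X^{**}}$, satisfies
\[
B(\tau)=\int\widetilde B\,d\mu\qquad\text{for all }B\in\Ls(^2X;\C).
\]
Here $\widetilde B$ denotes either Arens extension. In particular, $\tau\notin\INA_{w^*}(X^{**}\pten X^{**})$.
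\end{corollary}

\begin{proof}
The symmetric tensors form a $1$-complemented subspace of $X\pten X$, whose dual is $\Ls(^2X;\C)$. By the Bishop-Phelps theorem, some $B$ in the open set of Theorem \ref{thm:counter}(a) satisfies $B(\tau)=\|B\|$ for a symmetric $\tau$ of norm one. Since $|\widetilde B|<\|B\|$ everywhere on $B_{X^{**}}\times B_{X^{**}}$, the formula fails for this $B$. For the last assertion, note that $\widetilde B$ is a functional of norm $\|B\|$ on $X^{**}\pten X^{**}$. Thus $\tau$ has norm one in that space too, and $\widetilde B$ can be applied under a Bochner integral.
\end{proof}

\begin{remark}
By Theorem \ref{thm:complex}, the space $X$ fails the MAP and is not Asplund. Spaces with the bounded approximation property that fail the MAP were first found by Figiel and Johnson \cite{FJ}. Theorem \ref{thm:counter} shows that the MAP in Theorem \ref{thm:complex}(a) cannot be replaced by the bounded approximation property, or even by the existence of a basis.
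\end{remark}

Our proof of Theorem \ref{thm:complex}(b) is specific to two variables, which leaves the following question open.

\begin{question}
Let $X$ be a complex Asplund space and $N\geq3$. Is $\NA_s^{**}(^NX;\C)$ dense in $\Ls(^NX;\C)$?
\end{question}

\end{document}
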